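\documentclass{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\plim}{\stackrel{\Pp}{\longrightarrow}}

\title{Upper tails for subgraph counts in preferential attachment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Preferential attachment graphs are the standard model for growing networks with power-law degrees. Their expected subgraph counts are well understood, but the dependence between edges has been an obstacle to a large deviation theory. We solve the upper tail problem for these graphs up to a constant factor in the exponent. The result holds for every connected subgraph, every degree exponent, and every threshold from $1+a$ times the mean up to a constant fraction of the largest possible count. The exponent is the value of a finite optimization problem, which selects the vertices of the subgraph that should be hubs. For triangles in the infinite-variance regime we also find the leading constant, and we show that exactly one hub causes the deviation. In particular, the Barab\'asi--Albert graph with $n$ vertices and $m$ edges per vertex exceeds its expected number of triangles by a factor $1+a$ with probability $n^{-a(m+1)/12+o(1)}$.
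\end{abstract}

\section{Introduction}
Networks often grow by adding vertices that prefer to link to well-connected ones. Barab\'asi and Albert~\cite{BA} proposed this mechanism as an explanation for power-law degrees, and preferential attachment graphs have since become a reference model for network data. Comparisons with data frequently use the number of triangles or other small subgraphs. The model has few triangles on average: only of order $(\log n)^3$ in its original version~\cite{BR}. How small is the probability that it produces many more copies of a given subgraph than expected, and what does the graph look like when this happens?

For the Erd\H{o}s--R\'enyi graph, this question is the well-known upper tail problem~\cite{JR}. Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR} determined the logarithm of the tail probability for every subgraph, up to a logarithmic factor. Removing that factor was difficult even for triangles~\cite{Chatterjee,DK}. Leading constants are now known in many cases, see for example~\cite{HMS,CHMS}, while the natural conjecture for the order in general turned out to be false~\cite{SW}.

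For graphs with independent heavy-tailed vertex weights, upper tails have been obtained for triangles~\cite{SZ} and for edges in geometric models~\cite{HHKMM}. The work closest to ours is that of Michielan, Stegehuis and Zwart~\cite{MSZ}, who study cliques and conditional means of more general subgraph counts. Their key idea is that a deviation is created by finitely many hubs, whose positions in the subgraph and whose sizes solve an optimization problem. For preferential attachment, the literature on subgraphs concerns typical behavior. Bollob\'as and Riordan~\cite{BR} and Eggemann and Noble~\cite{EN} computed expected triangle counts, and Garavaglia and Stegehuis~\cite{GS} found the order of the mean for general subgraphs. Large deviation principles are available for degree statistics~\cite{BMS,CS,DM}. To our knowledge, the order of the logarithm of the upper tail probability was not known even for triangles in the Barab\'asi--Albert graph.

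In this paper we determine that order for all connected subgraphs and all affine attachment rules, with no logarithmic gap. For triangles with infinite-variance degrees we obtain the leading constant as well. We take from~\cite{MSZ} the optimization over hubs and two supporting devices: a deterministic envelope for the weights, which goes back to~\cite{SZ}, and a decomposition into logarithmic boxes. The new difficulty is that a hub is no longer a single large random variable. It has to be built by the graph itself, by attracting a positive fraction of the first $s$ edges. This has probability $\e^{-\Theta(s)}$, and our optimization problem finds the smallest $s$ that suffices.

\paragraph{Notation.}
Let $[k]=\{1,\dots,k\}$, let $u\vee v=\max(u,v)$, and let $y^{(p)}=y(y+1)\cdots(y+p-1)$ be the rising factorial. The letters $c$ and $C$ stand for positive constants that may change from line to line. They depend only on the model parameters, the subgraph and, where it appears, the fixed number $a$. The same holds for the constants in $O(\cdot)$ and $\Theta(\cdot)$. We write $f\sim g$ if $f/g\to1$.

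\paragraph{Organization of the paper.}
Section~\ref{sec:results} defines the model and states the two theorems, which Section~\ref{sec:discussion} discusses. Section~\ref{sec:hubs} estimates the probability of large hubs. The result on triangles is proved in Section~\ref{sec:triangles}, and the result on general subgraphs in Section~\ref{sec:general}.

\section{Main results}\label{sec:results}
\subsection{Model}
Fix an integer $m\ge1$ and a real number $\delta>-m$, and put
\[
 \beta=m+\delta,\qquad \nu=2m+\delta,\qquad \chi=m/\nu\in(0,1).
\]
The graph $G_1$ consists of the single vertex $1$. To obtain $G_t$ from $G_{t-1}$, we add vertex $t$ and make $m$ successive \emph{draws}. Each draw creates an edge from $t$ to a vertex of $[t-1]$, chosen with probability proportional to its current \emph{weight}. The weight of a vertex is $\beta$ plus its in-degree.

For every vertex other than $1$, the weight equals the degree plus $\delta$. Thus, apart from the initial weight of vertex $1$, this is the usual sequential preferential attachment model, as in~\cite{BBCS,GS}. Its limiting degree distribution has tail index $1/\chi$, so the variance is infinite exactly when $\delta\le0$. The Barab\'asi--Albert graph is the case $\delta=0$, where $\chi=1/2$.

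For a simple graph $H$, let $N_n(H)$ be the number of subgraphs of $G_n$ that are isomorphic to $H$. Directions are ignored, and parallel edges are regarded as different edges.

\subsection{Large deviations for triangle counts}
Let $m\ge2$ and $T_n=N_n(K_3)$. We first record the size of the mean. For closely related versions of the model this is known from~\cite{BR,EN,GS}, and we include a short derivation in Section~\ref{sec:triangles}.

\begin{lemma}\label{lem:mean}
If $\delta=0$, then $\E T_n\sim \frac{m(m^2-1)}{48}(\log n)^3$. If $\delta<0$, then $\E T_n=\Theta(n^{2\chi-1}\log n)$.
\end{lemma}

The largest degree in $G_n$ is typically of order $n^\chi$. We will see that a vertex of degree $zn^\chi$, with $z$ large, occurs with probability roughly $\e^{-I(z)}$, where
\begin{equation}\label{eq:I}
 I(z)=(1-\chi)\bigl(z/\nu^{\chi}\bigr)^{1/(1-\chi)}.
\end{equation}
The value of $z$ needed to raise the number of triangles to $x$ is given by
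\begin{equation}\label{eq:z}
 z_n(x)^2=
 \begin{cases}
 \dfrac{16\,(x-\E T_n)}{(m-1)\log^2(n/x)}, & \delta=0,\\[3ex]
 \dfrac{2\nu|\delta|}{m^2(m-1)}\cdot\dfrac{x}{n^{2\chi-1}\log(n/x)}, & \delta<0.
 \end{cases}
\end{equation}

\begin{theorem}\label{thm:triangles}
Let $m\ge2$, $\delta\le0$ and $x=x_n=o(n)$. If $\delta=0$, assume that $x\ge(1+a)\E T_n$ for some fixed $a>0$. If $\delta<0$, assume that $x/\E T_n\to\infty$. Then
\[
 -\log\Pp(T_n\ge x)\sim I(z_n(x)).
\]
Moreover, conditionally on $T_n\ge x$, the two largest degrees $\Delta_1\ge\Delta_2$ of $G_n$ satisfy
\[
 \frac{\Delta_1}{z_n(x)n^\chi}\plim1,\qquad \frac{\Delta_2}{z_n(x)n^\chi}\plim0 .
\]
\end{theorem}

For the Barab\'asi--Albert graph, $I(z)=z^2/(4m)$, so the theorem reads
\[
 -\log\Pp(T_n\ge x)\sim\frac{4\,(x-\E T_n)}{m(m-1)\log^2(n/x)}.
\]
In particular, for every fixed $a>0$,
\begin{equation}\label{eq:BA}
 \Pp\bigl(T_n\ge(1+a)\E T_n\bigr)=n^{-a(m+1)/12+o(1)},
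\end{equation}
and the deviation is caused by one vertex of degree about $\sqrt{am(m+1)\,n\log n/3}$. For $\delta<0$, the next theorem shows that a deviation by a bounded factor has probability bounded away from zero. This explains the stronger assumption in that case.

\subsection{Deviations for general subgraph counts}
Let $H$ be a connected simple graph with vertex set $V$, with $k\ge3$ vertices and $e_H$ edges. An ordering of $V$ is \emph{admissible} if every vertex has at most $m$ earlier neighbors. We assume that such an ordering exists, since otherwise $N_n(H)=0$.

Given an admissible ordering, direct every edge from its later to its earlier endpoint. A \emph{source} is a vertex with no incoming edge, and $\sigma(U)$ is the number of sources of $H$ that lie in $U\subseteq V$. Let $\sigma_H$ be the maximum of $\sigma(V)$ over all admissible orderings. Once the images of the sources are fixed, there are at most $m^{e_H}$ ways to complete a directed copy of $H$. Hence $N_n(H)\le Cn^{\sigma_H}$ always holds.

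A \emph{terminal segment} is a set $Y$ consisting of the last $j$ vertices of the ordering, for some $0\le j\le k$. Write $e(Y)$ for the number of edges inside $Y$ and $\partial Y$ for the number of edges between $Y$ and $V\setminus Y$. Define
\begin{equation}\label{eq:bg}
 b(Y)=|Y|-e(Y)-(1-\chi)\,\partial Y,\qquad g(Y)=\sigma(V\setminus Y)+(1-\chi)\,\partial Y.
\end{equation}
Let $r(Y)$ be the number of terminal segments $Y'\subsetneq Y$ with $b(Y')=b(Y)$.

A \emph{pattern} is an admissible ordering together with a terminal segment $Y\ne V$ such that $b(Y)\ge b(Y')$ for all terminal segments $Y'\subseteq Y$. The choice $Y=\emptyset$ is always allowed. Our optimization problem is
\begin{align}
 \Psi_n(s)&=\max_{\text{patterns}}\ n^{b(Y)}\,s^{g(Y)}\,\bigl(\log(\e n/s)\bigr)^{r(Y)},\label{eq:Psi}\\
 \Phi_n(x)&=\min\{s\in[1,n]:\Psi_n(s)\ge x\}.\label{eq:Phi}
\end{align}
Taking $Y=\emptyset$ shows that $\Psi_n(s)\ge s^{\sigma_H}$, so $\Phi_n(x)$ is defined for all $x\le n^{\sigma_H}$.

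A pattern describes a way to create copies of $H$. The vertices outside $Y$ that are not sources become hubs, and they receive all of the first $\Theta(s)$ edges. Each source outside $Y$ is duplicated $s$ times during this period. The vertices of $Y$ are then supplied by the ordinary evolution of the graph. The term in~\eqref{eq:Psi} is the order of the number of copies obtained.

\begin{theorem}\label{thm:general}
Let $m\ge1$ and $\delta>-m$, and let $H$ be as above. There is $c_0>0$ with the following property. For every $a>0$ there are $c_1,c_2>0$ such that
\[
 \e^{-c_2\Phi_n(x)}\le\Pp\bigl(N_n(H)\ge x\bigr)\le \e^{-c_1\Phi_n(x)}
\]
for all large $n$ and all $x$ with $(1+a)\E N_n(H)\le x\le c_0n^{\sigma_H}$.
\end{theorem}

We give three illustrations, with $x$ always in the range of the theorem. First, let $x=n^\gamma$ with $\gamma<\sigma_H$, and let $\vartheta$ be the minimum of $(\gamma-b(Y))/g(Y)$ over all patterns. If $\vartheta>0$, then
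\[
 \Pp\bigl(N_n(H)\ge n^\gamma\bigr)=\exp\bigl(-\Theta(n^{\vartheta}(\log n)^{-\varrho})\bigr),
\]
where $\varrho$ is the largest value of $r(Y)/g(Y)$ among the minimizers.

Second, let $H=K_k$ with $3\le k\le m+1$, and put $\theta=(k-1)(1-\chi)$. A terminal segment of size $j$ has $b=j-\binom j2-(1-\chi)j(k-j)$. This equals $1-\theta$ for $j=1$. For $j=2$ it has the same value if $k=3$ and is smaller otherwise, and for $3\le j<k$ it is negative. With $\iota=1$ for $k=3$ and $\iota=0$ for $k\ge4$, we obtain
\[
 -\log\Pp\bigl(N_n(K_k)\ge x\bigr)=
 \begin{cases}
 \Theta(x), & \theta>1,\\[.5ex]
 \Theta\bigl(x/\log^{1+\iota}(\e n/x)\bigr), & \theta=1,\\[.5ex]
 \Theta\bigl(n\,[x/(n\log^{\iota}(\e n/x))]^{1/\theta}\bigr), & \theta<1.
 \end{cases}
\]

Third, let $H$ be a cycle of length $k$, with $m\ge2$ and $\delta=0$. Every pattern has $b(Y)=0$, $r(Y)=|Y|$ and $1\le g(Y)\le k-|Y|$. The mean is of order $(\log n)^k$, by~\cite{BR} or by Lemma~\ref{lem:edges} below. Hence $\Phi_n((1+a)\E N_n(H))=\Theta(\log n)$. The upper tail is therefore polynomially small for every cycle, as it is for triangles in~\eqref{eq:BA}.

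\section{Discussion}\label{sec:discussion}
\paragraph{Comparison with independent weights.}
In~\cite{MSZ}, every additional hub contributes a polynomially small factor to the probability. Under preferential attachment, a bounded number of hubs can be built during the same initial period, at a cost of the same exponential order as one hub. For this reason the objective in~\eqref{eq:Phi} is the length of that period. The number of hubs enters only through the constraint.

\paragraph{No missing logarithm.}
The upper bound in Theorem~\ref{thm:general} uses the high-moment method of~\cite{JOR}. In an Erd\H{o}s--R\'enyi graph with edge probability $p$, this method leaves a gap of a factor $\log(1/p)$, the cost of planting one edge. Here an edge to a hub that holds a positive fraction of the total weight has bounded cost. Proposition~\ref{prop:conditional} shows that, up to constants, no other set of planted edges does better, and this closes the gap.

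\paragraph{Parallel edges.}
Merging parallel edges decreases $N_n(H)$ by a factor of at most $m^{e_H}$. By~\eqref{eq:growth} below, multiplying $x$ by a constant changes $\Phi_n(x)$ by at most a constant factor. The bounds of Theorem~\ref{thm:general} therefore also hold for the count in the simple graph, for the same thresholds $x$ after decreasing $c_0$.

\paragraph{Leading constants.}
We identify the leading constant only in the setting of Theorem~\ref{thm:triangles}. There, almost all additional triangles are formed long after the hub, when the graph follows its typical dynamics. For triangles with $\delta>0$, or with $x$ of order $n$, we do not expect this separation of time scales. The constants in those cases, and for other subgraphs, remain open.

\section{LD for hub weights}\label{sec:hubs}
Let $X_v(t)$ be the weight of $v$ in $G_t$, with $X_v(t)=0$ for $v>t$, and let $X_A(t)=\sum_{v\in A}X_v(t)$. The total weight of $G_t$ is $B_t=\nu t-m$.

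We index the draws by $\ell$ and order them chronologically. If $\ell$ is the $j$th draw of vertex $t$, we call $t(\ell)=t$ its \emph{owner}. The total weight available to this draw is $\omega_\ell=B_{t-1}+j-1$. Thus, for integers $1\le u\le t$,
\begin{equation}\label{eq:harmonic}
 \omega_\ell=\Theta(t(\ell)),\qquad \sum_{u<t(\ell)\le t}\frac1{\omega_\ell}=\chi\log(t/u)+O(1/u).
\end{equation}

We use the rising factorial martingales of M\'ori~\cite{Mori}; see also~\cite{PRR}. Let $X_v$ and $X_v'$ be the weights just before and just after draw $\ell$, and let $d_v\ge0$ be integers. Since $(y+1)^{(d)}=(1+d/y)y^{(d)}$,
\begin{equation}\label{eq:onedraw}
 \E\Bigl[\prod_{v<t(\ell)}(X_v')^{(d_v)}\Bigm|\text{past}\Bigr]
 =\Bigl(1+\frac1{\omega_\ell}\sum_{v<t(\ell)}d_v\Bigr)\prod_{v<t(\ell)}X_v^{(d_v)} .
\end{equation}
For an integer $p\ge1$, put $\pi_p(u,t)=\prod_{u<t(\ell)\le t}(1+p/\omega_\ell)$. Writing this product in terms of Gamma functions gives, for fixed $p$,
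\begin{equation}\label{eq:ap}
 a_p(t):=\frac{\pi_p(1,t)}{\gamma_p}=t^{\chi p}\bigl(1+O(1/t)\bigr),\qquad
 \gamma_p=\prod_{j=0}^{m-1}\frac{\Gamma((\beta+j)/\nu)}{\Gamma((\beta+j+p)/\nu)} .
\end{equation}
The next lemma gives estimates that are uniform in $p$.

\begin{lemma}[Weight of a fixed set]\label{lem:set}
Let $A$ be a finite nonempty set of vertices, and let $1\le u\le\min A$. For all integers $p\ge1$ and all $y>0$,
\begin{equation}\label{eq:maximal}
 \Pp\bigl(X_A(t)^p\ge y\,\pi_p(u,t)\text{ for some }t\ge u\bigr)\le(\beta|A|)^{(p)}/y .
\end{equation}
Furthermore,
\begin{equation}\label{eq:pibounds}
 \pi_p(u,t)\le\bigl(C(t/u)^\chi\bigr)^p,\qquad
 \pi_p(1,t)\le(1+p/\beta)^m\bigl(\e(1+\nu t/p)\bigr)^{\chi p}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\hat X$ be $\beta|A|$ plus the total in-degree of $A$. Then $\hat X\ge X_A$, and draw $\ell$ increases $\hat X$ by one with probability at most $\hat X/\omega_\ell$. As in~\eqref{eq:onedraw}, the process $\hat X(t)^{(p)}/\pi_p(u,t)$, $t\ge u$, is a nonnegative supermartingale. It starts at $(\beta|A|)^{(p)}$, so the maximal inequality gives~\eqref{eq:maximal}.

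The first bound in~\eqref{eq:pibounds} follows from~\eqref{eq:harmonic}. For the second, use $\omega_\ell\ge\beta$ if $t(\ell)=2$, and $\omega_\ell\ge\nu(t(\ell)-2)$ otherwise. With $q=p/\nu$ this gives
\[
 \frac1m\log\pi_p(1,t)\le\log(1+p/\beta)+\int_0^t\log(1+q/y)\,\mathrm dy .
\]
The integral equals $t\log(1+q/t)+q\log(1+t/q)$, which is at most $q\log(\e(1+t/q))$.
\end{proof}

\begin{lemma}[One hub]\label{lem:onehub}
The limit $\zeta=\lim_{t\to\infty}X_1(t)/t^\chi$ exists almost surely, and $\Pp(\zeta\ge z)\ge\e^{-(1+o(1))I(z)}$ as $z\to\infty$.
\end{lemma}

\begin{proof}
By~\eqref{eq:onedraw}, $X_1(t)^{(p)}/\pi_p(1,t)$ is a positive martingale for every integer $p\ge1$. Hence the limit exists, all moments converge, and $\E\zeta^p=\beta^{(p)}\gamma_p$. Stirling's formula gives $(\E\zeta^p)^{1/p}\sim\nu^\chi(p/\e)^{1-\chi}$. Therefore $\xi=I(\zeta)$ satisfies $(\E\xi^q)^{1/q}\sim q/\e$ along $q\in(1-\chi)\mathbb N$, and by monotonicity along all real $q\to\infty$. Consequently, for fixed $\lambda>0$,
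\[
 \E(\xi/q)^{\lambda q}=\exp\bigl(q(\lambda\log\lambda-\lambda+o(1))\bigr).
\]
We conclude with the usual tilting argument. For $0<\varepsilon<1$,
\begin{align*}
 \E\bigl[(\xi/q)^q;\ \xi>(1+\varepsilon)q\bigr]&\le(1+\varepsilon)^{-\varepsilon q}\,\E(\xi/q)^{(1+\varepsilon)q}
 =\e^{q(-1+\log(1+\varepsilon)-\varepsilon+o(1))},\\
 \E\bigl[(\xi/q)^q;\ \xi<(1-\varepsilon)q\bigr]&\le(1-\varepsilon)^{\varepsilon q}\,\E(\xi/q)^{(1-\varepsilon)q}
 =\e^{q(-1+\log(1-\varepsilon)+\varepsilon+o(1))}.
\end{align*}
Both are exponentially smaller than $\E(\xi/q)^q=\e^{-q+o(q)}$. Thus $(1+\varepsilon)^q\,\Pp(\xi\ge(1-\varepsilon)q)\ge\e^{-q+o(q)}$, and the claim follows because $\varepsilon$ is arbitrary.
\end{proof}

The following lemma replaces the envelope for the empirical weight distribution in~\cite{MSZ,SZ}.

\begin{lemma}[Envelope]\label{lem:envelope}
There is a constant $C_*$ such that, for every integer $s\ge1$, with probability at least $1-\e^{-s}$,
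\begin{equation}\label{eq:envelope}
 X_A(t)\le C_*(|A|\vee s)^{1-\chi}\,t^\chi\qquad\text{for all }A\subseteq[t]
\end{equation}
holds at all times $t\ge1$.
\end{lemma}

\begin{proof}
Fix integers $i\ge s$ and $j\ge1$. The interval $(2^{j-1}i,2^ji]$ has at most $(\e2^{j-1})^i\le\e^{ij}$ nonempty subsets $A$ with $|A|\le i$. For each of them, apply Lemma~\ref{lem:set} with $u=2^{j-1}i$, $p=3ij$ and $y=\e^p(\beta i+p)^p$. Outside an event of probability at most $\e^{-2ij}$, all these sets satisfy
\[
 X_A(t)\le Cj2^{-\chi j}\,i^{1-\chi}t^\chi\qquad\text{for all }t.
\]
Next take $A=[i]$, $u=1$, $p=3i$ and $y=\e^p(\beta i+p)^p$, and use the second bound in~\eqref{eq:pibounds}. Outside an event of probability at most $\e^{-3i}$, we get $X_{[i]}(t)\le Ci^{1-\chi}t^\chi$ for all $t\ge i$. For $t<i$ the same bound follows from $B_t\le\nu t$.

The total exceptional probability is at most $\sum_{i\ge s}(\e^{-3i}+\sum_{j\ge1}\e^{-2ij})\le\e^{-s}$. For an arbitrary set $A$, take $i=|A|\vee s$, split $A$ along $[i]$ and the intervals above, and sum the bounds.
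\end{proof}

\section{LD for the number of triangles (proof of Theorem~\ref{thm:triangles})}\label{sec:triangles}
Throughout this section $m\ge2$ and $\delta\le0$, so that $\chi\ge1/2$. We follow $T_t$ together with
\[
 Q_t=\sum_{v\le t}X_v(t)\bigl(X_v(t)+1\bigr),\qquad R_t=\sum_{uv\in E(G_t)}X_u(t)X_v(t),
\]
where edges are counted with multiplicity. Put $\bar Q_t=Q_t/a_2(t)$ and $\bar R_t=R_t/a_2(t)$, and let $\E_t$ denote expectation given the history up to $G_t$. Then
\begin{align}
 \E_t\bar Q_{t+1}-\bar Q_t&=\frac{\beta(\beta+1)}{a_2(t+1)},\label{eq:dQ}\\
 \E_t\bar R_{t+1}-\bar R_t&=\frac{\beta m(B_t+m)}{B_t(B_t+1)}\,\frac{Q_t}{a_2(t+1)}
 =\bigl(1+O(1/t)\bigr)\beta\chi\,\frac{\bar Q_t}{t},\label{eq:dR}\\
 \E_tT_{t+1}-T_t&=\frac{m(m-1)R_t}{B_t(B_t+1)}
 =\bigl(1+O(1/t)\bigr)\frac{m(m-1)}{\nu^2}\,\bar R_t\,t^{2\chi-2}.\label{eq:dT}
\end{align}
Indeed, by~\eqref{eq:onedraw}, the conditional mean of every term already present in $Q_t$ or $R_t$ is multiplied by $a_2(t+1)/a_2(t)$. The new vertex has weight $\beta$, which gives~\eqref{eq:dQ}.

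The $m$ draws of the new vertex form a P\'olya sequence, and so they are exchangeable. The first draw hits $v$ with probability $X_v(t)/B_t$. In that case $X_v(t+1)$ has conditional mean $(X_v(t)+1)(B_t+m)/(B_t+1)$, which gives~\eqref{eq:dR}. Two given draws hit an ordered pair $u\ne v$ with probability $X_u(t)X_v(t)/(B_t(B_t+1))$, which gives~\eqref{eq:dT}.

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Take expectations in~\eqref{eq:dQ}--\eqref{eq:dT} and sum over $t$. If $\delta=0$, we find in turn $\E\bar Q_t\sim m(m+1)\log t$, $\E\bar R_t\sim\frac14m^2(m+1)\log^2t$ and $\E T_t\sim\frac1{48}m(m^2-1)\log^3t$. If $\delta<0$, then $\E\bar Q_t$ has a finite positive limit. Hence $\E\bar R_t=\Theta(\log t)$ and $\E T_t=\Theta(t^{2\chi-1}\log t)$.
\end{proof}

\subsection{Contribution from early hubs}
Let $x$ be as in Theorem~\ref{thm:triangles}, and define
\[
 z=z_n(x),\quad s=\lceil3I(z)\rceil,\quad L=\log(n/s),\quad K=\lceil\log\min(s,L)\rceil,\quad t_0=Ks .
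\]
By Lemma~\ref{lem:mean} and~\eqref{eq:z},
\begin{equation}\label{eq:scales}
 z\to\infty,\qquad z=\Theta(s^{1-\chi}),\qquad L\sim\frac{\log(n/x)}{2-2\chi}\to\infty .
\end{equation}
In particular $K\to\infty$ and $\log(n/t_0)\sim L$. If $\delta=0$, we also have $z^2\ge c\log n\ge cL$. Set
\[
 (\mu_n,h_n)=
 \begin{cases}
 \Bigl(\dfrac{m(m^2-1)}{48}L^3,\ \dfrac{m-1}{16}L^2\Bigr), & \delta=0,\\[2ex]
 \Bigl(0,\ \dfrac{m(m-1)\beta\chi}{\nu^2(2\chi-1)}\,n^{2\chi-1}L\Bigr), & \delta<0.
 \end{cases}
\]
In both cases,
\begin{equation}\label{eq:threshold}
 x=\mu_n+(1+o(1))z^2h_n,\qquad z^2h_n\ge csL .
\end{equation}
The inequality follows from~\eqref{eq:scales}. For $\delta<0$, the equality follows from~\eqref{eq:z} and~\eqref{eq:scales}, since $2\chi-1=|\delta|/\nu$ and $2-2\chi=2\beta/\nu$. For $\delta=0$ we have $z^2h_n\sim x-\E T_n\ge cx$. Moreover $\E T_n-\mu_n=o(x)$, because $s\le Cx$ and
\[
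 0\le\log^3n-L^3\le3\log^2n\,\log s\le Cx^{2/3}\log(Cx).
\]

We now show that the state at time $t_0$ determines the final number of triangles, except on an event much less likely than the deviation we study. All $o(\cdot)$ terms below are bounded by deterministic sequences.

\begin{proposition}[Evolution after time $t_0$]\label{prop:flow}
For large $n$, outside an event of probability at most $2\e^{-s}$,
\begin{gather}
 T_n=\mu_n+h_n\bigl(\bar Q_{t_0}+o(z^2)\bigr),\label{eq:flowT}\\
 \sup_{v\ge1}\,\sup_{t\ge t_0}\bigl|t^{-\chi}X_v(t)-t_0^{-\chi}X_v(t_0)\bigr|=o(z).\label{eq:flowX}
\end{gather}
\end{proposition}

\begin{proof}
We use Freedman's inequality~\cite{Freedman}. If a martingale $M$ starts at $0$, has increments bounded in absolute value by $J$, and has predictable quadratic variation at most $\Sigma$, then
\begin{equation}\label{eq:freedman}
 \Pp\bigl(|M_t|\ge D\text{ for some }t\bigr)\le2\exp\Bigl(-\frac{D^2}{2\Sigma+2JD}\Bigr).
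\end{equation}
Our martingales have increments $\xi_{t+1}-\E_t\xi_{t+1}$ with $0\le\xi_{t+1}\le J_t$. Such an increment is at most $J_t$ in absolute value, and its conditional variance is at most $J_t\,\E_t\xi_{t+1}$.

\smallskip\noindent\textbf{Step 1: a priori bounds.}
Let $\tau_0$ be the first time $t\ge t_0$ at which~\eqref{eq:envelope} fails. By Lemma~\ref{lem:envelope}, $\Pp(\tau_0<\infty)\le\e^{-s}$. Fix $t_0\le t<\tau_0$, and write $\rho_t=s/t$ and $\lambda_t=\log(\e t/s)$.

By~\eqref{eq:envelope}, the $s$ largest weights sum to at most $Ct\rho_t^{1-\chi}\le Czt^\chi$. For $i>s$, the $i$th largest weight is at most $C(t/i)^\chi$. Since $2\chi\ge1$,
\begin{equation}\label{eq:Qapriori}
 \bar Q_t\le C(z^2+\lambda_t)\le Cz^2\lambda_t,\qquad\text{and in particular}\quad \bar Q_{t_0}\le Cz^2 .
\end{equation}
Every vertex has at most $Ct\rho_t^{1-\chi}$ neighbors, and $s\le t\rho_t^{1-\chi}$. A second application of~\eqref{eq:envelope} shows that the total weight of these neighbors is at most $Ct\rho_t^{(1-\chi)^2}$. Edges have multiplicity at most $m$. Hence the next vertex increases $Q_t$ by at most $Ct\rho_t^{1-\chi}$, and $R_t$ by at most $Ct\rho_t^{(1-\chi)^2}$. Using $s^{1-2\chi}=\Theta(z^2/s)$ and $2\chi-1+(1-\chi)^2=\chi^2$, we obtain
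\begin{equation}\label{eq:jumps}
 0\le\frac{Q_{t+1}-Q_t}{a_2(t+1)}\le\frac{Cz^2}{s}\rho_t^{\chi},\qquad
 0\le\frac{R_{t+1}-R_t}{a_2(t+1)}\le\frac{Cz^2}{s}\rho_t^{\chi^2}.
\end{equation}
By~\eqref{eq:dQ} and~\eqref{eq:dR}, the conditional means of these two quotients are at most $Cz^2\lambda_t/t$ and $C(\bar R_t+\bar Q_t)/t$, respectively.

\smallskip\noindent\textbf{Step 2: the processes $\bar Q$ and $\bar R$.}
Let $M^Q$, $M^R$ and $M^T$ be the martingale parts of $\bar Q$, $\bar R$ and $T$, started from $0$ at time $t_0$. The increments of $M^Q$ and $M^R$ are the quotients in~\eqref{eq:jumps} minus their conditional means. Let $\tau_1$ be the minimum of $\tau_0$ and the first time at which
\[
 |M^Q_t|\ge z^2K^{-\chi/8}\qquad\text{or}\qquad|M^R_t|\ge z^2\sqrt L .
\]
For $M^Q$ stopped at $\tau_1$, we may take $J=Cz^2K^{-\chi}/s$ and
\[
 \Sigma=\frac{Cz^4}{s}\sum_{t\ge t_0}\frac{\rho_t^\chi\lambda_t}{t}\le\frac{Cz^4}{s}K^{-\chi/2}.
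\]
By~\eqref{eq:freedman}, it reaches its threshold with probability at most $2\exp(-csK^{\chi/4})$.

The trivial bound $R_{t_0}\le mB_{t_0}^2$ gives $\bar R_{t_0}\le CKz^2\le Cz^2\sqrt L$. By~\eqref{eq:dR} and~\eqref{eq:Qapriori}, it follows that $\bar R_t\le Cz^2(\sqrt L+\lambda_t^2)$ for $t<\tau_1$. Also, $\sum_{t\ge t_0}\rho_t^{\chi^2}\lambda_t^2/t\le C$. For $M^R$ stopped at $\tau_1$, we may therefore take $J=Cz^2/s$ and $\Sigma=Cz^4\sqrt L/s$. It reaches its threshold with probability at most $2\exp(-cs\sqrt L)$. Altogether,
\[
 \Pp(\tau_1<\infty)\le(1+o(1))\e^{-s}.
\]

Put $\eta=m(m+1)$ if $\delta=0$, and $\eta=0$ if $\delta<0$. In both cases $\eta L=O(z^2)$. Let $t_0\le t\le n$ with $t<\tau_1$, and write $u=\log(t/t_0)\le L$. Summing~\eqref{eq:dQ} and then~\eqref{eq:dR} gives, uniformly in $t$,
\begin{equation}\label{eq:QR}
 \bar Q_t=\bar Q_{t_0}+\eta u+o(z^2),\qquad
 \bar R_t=\beta\chi\bigl(\bar Q_{t_0}u+\tfrac12\eta u^2\bigr)+o(z^2L).
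\end{equation}

\smallskip\noindent\textbf{Step 3: the triangles.}
The increments of $T$ lie in $[0,m^3]$. By~\eqref{eq:dT} and~\eqref{eq:QR}, their conditional means between times $t_0$ and $\min(\tau_1,n)$ sum to at most $Cz^2h_n$. Apply~\eqref{eq:freedman} to $M^T$ stopped at $\min(\tau_1,n)$, with $D=z^2h_nL^{-1/4}$. By~\eqref{eq:threshold}, this martingale is $o(z^2h_n)$ outside an event of probability at most $2\exp(-cs\sqrt L)$. Also $T_{t_0}\le CKs=o(z^2h_n)$.

If in addition $\tau_1=\infty$, then
\[
 T_n=\frac{m(m-1)}{\nu^2}\sum_{t=t_0}^{n-1}\bar R_t\,t^{2\chi-2}+o(z^2h_n).
\]
We insert~\eqref{eq:QR}. For $\delta=0$, the right-hand side equals
\[
 \frac{m-1}{8}\Bigl(\bar Q_{t_0}\frac{L^2}{2}+m(m+1)\frac{L^3}{6}\Bigr)+o(z^2L^2).
\]
For $\delta<0$, we use $\sum_{t=t_0}^{n-1}\log(t/t_0)\,t^{2\chi-2}\sim Ln^{2\chi-1}/(2\chi-1)$. In both cases we obtain~\eqref{eq:flowT}.

\smallskip\noindent\textbf{Step 4: individual weights.}
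Now let $D=zK^{-\chi/4}$. For $v\le t_0$, the process $X_v(t)/a_1(t)$, $t\ge t_0$, is a martingale. Before $\tau_0$, the quotient $(X_v(t+1)-X_v(t))/a_1(t+1)$ lies in $[0,Cz\rho_t^\chi/s]$ and has conditional mean at most $Cz/t$. So~\eqref{eq:freedman} applies with $J=CzK^{-\chi}/s$ and $\Sigma=Cz^2K^{-\chi}/s$. The probability that one of these $t_0$ stopped martingales moves by $D$ or more is at most
\[
 2t_0\exp(-csK^{\chi/2})=o(\e^{-s}).
\]
On $\{\tau_0=\infty\}$, replacing $a_1(t)$ by $t^\chi$ causes an error $O(z/t_0)$.

For $v>t_0$ we have $X_v(t_0)=0$. Lemma~\ref{lem:set} with $A=\{v\}$, $u=v$ and $p=s$ gives
\[
 \sum_{v>t_0}\Pp\Bigl(\sup_t t^{-\chi}X_v(t)>D\Bigr)
 \le\sum_{v>t_0}\Bigl(\frac{Cs}{Dv^\chi}\Bigr)^s
 \le t_0\bigl(CK^{-3\chi/4}\bigr)^s=o(\e^{-s}).
\]
This proves~\eqref{eq:flowX}. The exceptional probabilities in all four steps sum to at most $(1+o(1))\e^{-s}$.
\end{proof}

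\subsection{The optimal hub configuration}
It remains to find the cheapest way to make $\bar Q_{t_0}$ as large as $z^2$. Let $Z_1\ge Z_2\ge\cdots$ be the numbers $X_v(t_0)/t_0^\chi$ in decreasing order, and put $Z=Z_1+\dots+Z_{\lfloor\sqrt s\rfloor}$.

Every weight not included in $Z$ is at most $B_{t_0}/\lfloor\sqrt s\rfloor$. Moreover, $B_{t_0}^2/t_0^{2\chi}\le CKz^2$ and $K=o(\sqrt s)$. Hence, deterministically,
\begin{equation}\label{eq:sandwich}
 Z_1^2-o(z^2)\le\bar Q_{t_0}\le Z_1Z+o(z^2).
\end{equation}
The next lemma shows that dividing a given total weight among several hubs does not reduce its cost.

\begin{lemma}[Several hubs]\label{lem:several}
For every fixed $\lambda>0$, $\Pp(Z\ge\lambda z)\le\e^{-(1+o(1))I(\lambda z)}$.
\end{lemma}

\begin{proof}
Let $p=\lfloor(\lambda z/\nu^\chi)^{1/(1-\chi)}\rfloor$. Then $p$ is of order $s$, and $p/t_0\to0$. Fix $A\subseteq[t_0]$ of size $\lfloor\sqrt s\rfloor$. With $j=\lceil\beta|A|\rceil$,
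\[
 (\beta|A|)^{(p)}\le(p+j)!\le p!\,(p+j)^j=(p/\e)^p\e^{o(s)}.
\]
By~\eqref{eq:pibounds}, $\pi_p(1,t_0)\le(\e\nu t_0/p)^{\chi p}\e^{o(s)}$. Thus~\eqref{eq:maximal} yields
\[
 \Pp\bigl(X_A(t_0)\ge\lambda zt_0^\chi\bigr)
 \le\e^{o(s)}\Bigl(\frac{\nu^\chi(p/\e)^{1-\chi}}{\lambda z}\Bigr)^p
 \le\e^{-(1-\chi)p+o(s)}.
\]
There are at most $t_0^{\sqrt s}=\e^{o(s)}$ such sets $A$, and $(1-\chi)p\sim I(\lambda z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangles}]
Let $\mathcal G$ be the event on which~\eqref{eq:flowT} and~\eqref{eq:flowX} hold, so that $\Pp(\mathcal G^c)\le2\e^{-3I(z)}$. Fix $\varepsilon>0$ with $(1+\varepsilon)^{1/(1-\chi)}<2$.

On $\mathcal G\cap\{T_n\ge x\}$, equations~\eqref{eq:threshold}, \eqref{eq:flowT} and~\eqref{eq:sandwich} give
\begin{equation}\label{eq:necessary}
 Z^2\ge Z_1Z\ge(1-o(1))z^2 .
\end{equation}
By Lemma~\ref{lem:several},
\[
 \Pp(T_n\ge x)\le\e^{-(1+o(1))I((1-\varepsilon)z)}+2\e^{-3I(z)}.
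\]
Conversely, on $\mathcal G\cap\{\zeta\ge(1+\varepsilon)z\}$, equation~\eqref{eq:flowX} gives $Z_1\ge(1+\varepsilon-o(1))z$. The same three equations then give $T_n\ge x$ for large $n$. By Lemma~\ref{lem:onehub},
\[
 \Pp(T_n\ge x)\ge\e^{-(1+o(1))I((1+\varepsilon)z)}-2\e^{-3I(z)}.
\]
Letting $\varepsilon\downarrow0$ proves that $-\log\Pp(T_n\ge x)\sim I(z)$.

It follows that $\mathcal G^c$ and $\{Z\ge(1+\varepsilon)z\}$ both have probability $o(\Pp(T_n\ge x))$. On $\{T_n\ge x\}$ and outside these two events, \eqref{eq:necessary} implies, for large $n$,
\[
 (1-\varepsilon)z\le Z_1\le(1+\varepsilon)z,\qquad Z_2\le Z-Z_1\le2\varepsilon z .
\]
By~\eqref{eq:flowX}, the two largest values of $X_v(n)/n^\chi$ differ from $Z_1$ and $Z_2$ by $o(z)$. Weights and degrees differ by a bounded amount, so the statement about $\Delta_1$ and $\Delta_2$ follows.
\end{proof}

\section{Proofs for general subgraphs (Theorem~\ref{thm:general})}\label{sec:general}
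Write $N=N_n(H)$. We show that prescribing any $s$ edges raises the mean of $N$ by at most $C\Psi_n(s)$. We then show that a configuration of probability $\e^{-O(s)}$ produces at least $c\Psi_n(s)$ copies on average.

\subsection{Prescribed edges}
A \emph{prescription} is a finite set $F$ of pairs $(\ell\to u)$ with $u<t(\ell)$, in which each draw occurs at most once. We identify $F$ with the event that each of these draws $\ell$ selects its \emph{target} $u$. A draw is \emph{free} if it does not occur in $F$. Let $d_u$ be the number of pairs in $F$ with target $u$, and let
\[
 \kappa_\ell=\#\{(\ell'\to u)\in F:\ \ell'>\ell,\ u<t(\ell)\}.
\]
Product formulas of the following kind go back to Bollob\'as and Riordan~\cite{BR}.

\begin{lemma}\label{lem:edges}
For every prescription $F$,
\begin{equation}\label{eq:product}
 \Pp(F)=\prod_u\beta^{(d_u)}\prod_{\ell\text{ not free}}\frac1{\omega_\ell}\prod_{\ell\text{ free}}\Bigl(1+\frac{\kappa_\ell}{\omega_\ell}\Bigr).
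\end{equation}
If $\ell_0$ is free and $u<t(\ell_0)$, then
\begin{equation}\label{eq:ratio}
 \Pp(\ell_0\to u\mid F)=\frac{\beta+d_u}{\omega_{\ell_0}+\kappa_{\ell_0}}
 \prod_{\substack{\ell<\ell_0\text{ free}\\ t(\ell)>u}}\Bigl(1+\frac1{\omega_\ell+\kappa_\ell}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $d_v^\ell$ count the pairs $(\ell'\to v)\in F$ with $\ell'\ge\ell$. Let $i_v^\ell$ be the in-degree of $v$ just before draw $\ell$, taken to be zero if $v$ has not yet arrived. Put $\Pi_\ell=\prod_v(\beta+i_v^\ell)^{(d_v^\ell)}$, and let $\ell^+$ be the draw after $\ell$.

If $\ell$ is free, then~\eqref{eq:onedraw} gives $\E[\Pi_{\ell^+}\mid\text{past}]=(1+\kappa_\ell/\omega_\ell)\Pi_\ell$. If $(\ell\to u)\in F$, then the identity $y(y+1)^{(d-1)}=y^{(d)}$ gives $\E[\mathbf 1_{\{\ell\to u\}}\Pi_{\ell^+}\mid\text{past}]=\Pi_\ell/\omega_\ell$. The product $\Pi_\ell$ starts at $\prod_u\beta^{(d_u)}$ and equals $1$ after the last draw of $F$. This proves~\eqref{eq:product}.

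Adding $(\ell_0\to u)$ to $F$ increases $d_u$ by one and removes $\ell_0$ from the free draws. It increases $\kappa_\ell$ by one exactly when $\ell<\ell_0$ and $t(\ell)>u$. Taking the quotient of two instances of~\eqref{eq:product} gives~\eqref{eq:ratio}.
\end{proof}

We also need a sum over arrival times. Sums of this type determine the mean of $N$ in~\cite{GS}. Fix an admissible ordering and identify $V$ with $[k]$ in this order. Let $d_j^{\rm in}$ and $d_j^{\rm out}$ be the numbers of later and earlier neighbors of $j$ in $H$. For a terminal segment $W=\{h+1,\dots,k\}$ and an integer $s\in[1,n]$, define
\[
 J_W(s)=\sum_{s<t_{h+1}<\dots<t_k\le n}\ \prod_{j\in W}t_j^{-\chi d_j^{\rm in}-(1-\chi)d_j^{\rm out}},\qquad J_\emptyset(s)=1 .
\]

\begin{lemma}\label{lem:sum}
Among the terminal segments contained in $W$, let $Y$ be the largest one that maximizes $b$. Then
\[
 J_W(s)\le C\,s^{b(W)}(n/s)^{b(Y)}\bigl(\log(\e n/s)\bigr)^{r(Y)} .
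\]
If $n\ge2^{k+1}s$, the reverse inequality holds with $c$ in place of $C$.
\end{lemma}

\begin{proof}
Put $Y_j=\{j+1,\dots,k\}$. The in-degrees in $Y_j$ sum to $e(Y_j)$, and the out-degrees sum to $e(Y_j)+\partial Y_j$. Therefore
\[
 \sum_{i\in Y_j}\bigl(1-\chi d_i^{\rm in}-(1-\chi)d_i^{\rm out}\bigr)=b(Y_j).
\]
Let $q=\lfloor\log_2(n/s)\rfloor$. Cover the range of summation by boxes $t_j\in(2^{i_j}s,2^{i_j+1}s]$, where $0\le i_{h+1}\le\dots\le i_k\le q$. Set $i_h=0$, $i_{k+1}=q$ and $y_j=i_{j+1}-i_j$. The vector $(y_h,\dots,y_k)$ ranges over all nonnegative integer vectors with sum $q$. The sum over a full box has order
\[
 s^{b(W)}\prod_{j=h}^k2^{b(Y_j)y_j}=s^{b(W)}\,2^{b(Y)q}\prod_{j=h}^k2^{-(b(Y)-b(Y_j))y_j}.
\]
The coordinates with $b(Y_j)<b(Y)$ contribute convergent geometric series. Once they are fixed, the other $r(Y)+1$ coordinates can be chosen in at most $(q+1)^{r(Y)}$ ways. This gives the upper bound.

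For the lower bound, take $y_j=1$ when $b(Y_j)<b(Y)$, and $y_j\ge1$ otherwise. These boxes are disjoint and lie entirely in the range of summation. For $q\ge k+1$ there are at least $c(q+1)^{r(Y)}$ of them.
\end{proof}

\subsection{Conditional expected subgraph counts}

\begin{proposition}[Arbitrary prescriptions]\label{prop:conditional}
For every integer $s\in[1,n]$ and every prescription $F$ with $|F|\le s$,
\[
 \E[N\mid F]\le\E N+C\Psi_n(s).
\]
\end{proposition}

\begin{proof}
Let $S$ consist of $[s]$ and all owners and targets in $F$, so that $|S|\le3s$. We have $N=\sum_{F'}\mathbf 1_{F'}$, where $F'$ ranges over the prescriptions that form a copy of $H$ on vertices in $[n]$.

\smallskip\noindent\textbf{Copies that avoid $S$.}
Compute $\Pp(F'\mid F)$ and $\Pp(F')$ by adding the edges of $F'$ one at a time with~\eqref{eq:ratio}. The presence of $F$ does not change $d_u$ for any target $u$ of $F'$. It can only increase the numbers $\kappa_\ell$ and remove free draws. Hence $\Pp(F'\mid F)\le\Pp(F')$, which is a form of the negative correlation used in~\cite{DHH}. These copies contribute at most $\E N$.

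\smallskip\noindent\textbf{Effective weights.}
With $d_u$, $\kappa_\ell$ and the free draws determined by $F$, define
\[
 x_u=(\beta+d_u)\prod_{\substack{\ell\text{ free}\\u<t(\ell)\le s}}\Bigl(1+\frac1{\omega_\ell+\kappa_\ell}\Bigr).
\]
There is a free draw $\ell_0$ with $s<t(\ell_0)\le2s+1$. Its probabilities~\eqref{eq:ratio} sum to one over $u$, so $\sum_{u\le s}x_u\le\omega_{\ell_0}+\kappa_{\ell_0}\le Cs$. For $u>s$ we have $x_u=\beta+d_u$. Therefore
\begin{equation}\label{eq:budget}
 \sum_{u\in S}x_u\le Cs,\qquad x_u=\beta\quad\text{for }u\notin S .
\end{equation}
Suppose that $\tilde F\supseteq F$ has at most $e_H$ additional edges, and that $\ell$ is a draw with owner $t>s$ that is free in $\tilde F$. Passing from $F$ to $\tilde F$ increases $d_u$ by at most $e_H$, and does not increase any other factor in~\eqref{eq:ratio}. By~\eqref{eq:harmonic},
\begin{equation}\label{eq:edgebound}
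 \Pp(\ell\to u\mid\tilde F)\le C\,x_u\,(u\vee s)^{-\chi}\,t^{\chi-1}.
\end{equation}

\smallskip\noindent\textbf{Copies that meet $S$.}
For each such copy $F'$, choose an isomorphism $\varphi$ from $H$ to $F'$, and direct the edges of $H$ from owner to target. Let $U\neq\emptyset$ be the set of vertices that can be reached from $\varphi^{-1}(S)$ by a directed path of length at least zero. Put $W=V\setminus U$. No edge is directed from $U$ to $W$.

List first $U$ and then $W$, each in increasing order of $\varphi$. This ordering induces the given directions, so it is admissible, and $W\ne V$ is a terminal segment. There are boundedly many choices for the ordering and for $W$. We fix one and bound the contribution of the corresponding copies.

Split $F'=F'_U\cup F'_W$ according to the owners of the edges. We may assume that $F'_U$ is compatible with $F$. The owners in $F'_W$ lie outside $S$, so they exceed $s$ and their draws are free in $F\cup F'_U$. We add these edges one at a time and use~\eqref{eq:edgebound}. An edge from $t$ to $u\in\varphi(W)$ contributes at most $Cu^{-\chi}t^{\chi-1}$. An edge from $t$ to $u\in\varphi(U)$ contributes at most $C(x_u/s)s^{1-\chi}t^{\chi-1}$.

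Let $k_i$ be the number of edges from $W$ to $i\in U$. After summing over the images and draws of $W$, the contribution is at most
\begin{equation}\label{eq:split}
 C\,s^{(1-\chi)\partial W}J_W(s)\sum_{\varphi|_U,\,F'_U}\Pp(F'_U\mid F)\prod_{i\in U}\bigl(x_{\varphi(i)}/s\bigr)^{k_i}.
\end{equation}
Let $U_0$ be the set of vertices of $U$ that receive no edge from $U$. By the definition of $U$, we have $\varphi(U_0)\subseteq S$. For $i\in U\setminus U_0$, we bound $x_{\varphi(i)}/s$ by a constant, using~\eqref{eq:budget}.

Every vertex of $U$ can be reached from $U_0$, and every vertex of $G_n$ has at most $m$ outgoing edges. So in every realization, a given map $\varphi|_{U_0}$ has at most $m^{e_H}$ extensions $(\varphi|_U,F'_U)$ that are present in $G_n$. For fixed $\varphi|_{U_0}$, the probabilities in~\eqref{eq:split} therefore sum to at most $m^{e_H}$.

Finally we sum over $\varphi(i)\in S$ for each $i\in U_0$. By~\eqref{eq:budget}, this gives a factor at most $C$ if $k_i\ge1$. It gives a factor at most $3s$ if $k_i=0$, that is, if $i$ is a source of $H$. So the sum in~\eqref{eq:split} is at most $Cs^{\sigma(U)}$.

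Take $Y\subseteq W$ as in Lemma~\ref{lem:sum}. Together with the ordering it forms a pattern, and~\eqref{eq:split} is at most
\[
 C\,n^{b(Y)}\,s^{\sigma(U)+|W|-e(W)-b(Y)}\bigl(\log(\e n/s)\bigr)^{r(Y)}.
\]
Since
\[
 \bigl(|W|-e(W)\bigr)-\bigl(|Y|-e(Y)\bigr)=\sum_{j\in W\setminus Y}(1-d_j^{\rm in})\le\sigma(W\setminus Y),
\]
the exponent of $s$ is at most $\sigma(V\setminus Y)+|Y|-e(Y)-b(Y)=g(Y)$. The contribution is thus at most $C\Psi_n(s)$.
\end{proof}

\begin{proposition}[Planting hubs]\label{prop:plant}
There is $c_*>0$ such that, for every integer $s\in[1,c_*n]$, some prescription $F$ satisfies
\[
 |F|\le2kms,\qquad\Pp(F)\ge\e^{-Cs},\qquad\E[N\mid F]\ge c\,\Psi_n(s).
\]
\end{proposition}

\begin{proof}
Take a pattern that attains $\Psi_n(s)$. Identify $V$ with $[k]$, so that $Y=\{h+1,\dots,k\}$ with $h\ge1$. We prescribe all draws up to time $t_1=h(s+1)\in[s,2ks]$.

Each vertex $i\in\{2,\dots,h\}$ sends one edge to each of its earlier neighbors in $H$, and its remaining edges to vertex $1$. The next $hs$ vertices form $h$ groups of size $s$, one for each $i\in[h]$. If $i$ is a source of $H$, every vertex in its group has the same targets as $i$. Otherwise, every vertex in its group sends all its edges to $i$. This is well defined, because $H$ is connected and so vertex $1$ is not a source.

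The resulting prescription $F$ has $D=m(t_1-1)\le2kms$ edges, all with targets in $[k]$. We have $\beta^{(d)}\ge\min(\beta,1)^d\,d!$ and $\prod_ud_u!\ge D!/k^D$. The total weight available to the $i$th draw of the process is at most $(\beta+1)i$. By~\eqref{eq:product},
\[
 \Pp(F)\ge\Bigl(\frac{\min(\beta,1)}{k(\beta+1)}\Bigr)^D\ge\e^{-Cs}.
\]

Consider the following copies of $H$. Every $i\in[h]$ that is not a source is mapped to itself. Every source in $[h]$ is mapped to one of the $s$ vertices in its group. The vertices of $Y$ are mapped increasingly into $(t_1,n]$, and their edges are assigned to draws by a fixed rule. All edges within $[h]$ are then supplied by $F$, and different choices give different copies.

Add the edges owned by the images of $Y$ one at a time. At each step, every free draw has an owner larger than $t_1$ and satisfies $\kappa_\ell\le e_H$. At most $e_H$ draws after time $t_1$ are not free. By~\eqref{eq:ratio} and~\eqref{eq:harmonic}, an edge from $t$ to $u$ therefore has conditional probability at least
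\[
 c\,(\beta+d_u)(u\vee t_1)^{-\chi}t^{\chi-1}.
\]
The target of an edge leaving $Y$ is not a source, so it has $d_u\ge s$. Hence
\[
 \E[N\mid F]\ge c\,s^{\sigma(V\setminus Y)+(1-\chi)\partial Y}J_Y(t_1)=c\,s^{g(Y)}J_Y(t_1).
\]
For $c_*$ small enough, $n\ge2^{k+1}t_1$. Lemma~\ref{lem:sum} with $W=Y$ then shows that the right-hand side is at least $c\Psi_n(s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Every pattern has $g(Y)\ge1-\chi$. Indeed, $\partial Y\ge1$ if $Y\ne\emptyset$, by connectivity, and $\sigma(V)\ge1$ covers the case $Y=\emptyset$. For $1\le s\le s'\le n$,
\[
 \log(\e n/s')\le\log(\e n/s)\le\log(\e n/s')\bigl(1+\log(s'/s)\bigr).
\]
It follows that
\begin{equation}\label{eq:growth}
 c\,(s'/s)^{(1-\chi)/2}\le\frac{\Psi_n(s')}{\Psi_n(s)}\le(s'/s)^{C}.
\end{equation}
Write $\Phi=\Phi_n(x)$. By continuity, $\Psi_n(\Phi)\ge x$, with equality if $\Phi>1$.

\smallskip\noindent\textbf{Upper bound.}
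Let $\varepsilon\in(0,1)$ be a small constant depending on $a$. If $\varepsilon\Phi<1$, then Markov's inequality gives $\Pp(N\ge x)\le(1+a)^{-1}\le(1+a)^{-\varepsilon\Phi}$.

Otherwise put $s=\lfloor\varepsilon\Phi\rfloor$. By Proposition~\ref{prop:conditional} and~\eqref{eq:growth}, every prescription $F$ with $|F|\le s$ satisfies
\[
 \E[N\mid F]\le\frac{x}{1+a}+C\varepsilon^{(1-\chi)/2}x\le\frac{1+a/2}{1+a}\,x,
\]
provided that $\varepsilon$ is small enough. We now argue as in~\cite{JOR}. Let $p=\lceil s/e_H\rceil$. For $1\le j\le p$,
\[
 \E N^j=\sum_{F_1,\dots,F_{j-1}}\Pp(F_1\cup\dots\cup F_{j-1})\,\E[N\mid F_1\cup\dots\cup F_{j-1}]
 \le\frac{1+a/2}{1+a}\,x\,\E N^{j-1}.
\]
Here the sum runs over tuples of copies whose union is a prescription, and this union has at most $(p-1)e_H\le s$ edges. By Markov's inequality,
\[
 \Pp(N\ge x)\le\Bigl(\frac{1+a/2}{1+a}\Bigr)^p\le\e^{-c_1\Phi}.
\]

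\smallskip\noindent\textbf{Lower bound.}
Put $s=\lceil A\Phi\rceil$, where $A$ is a large constant. Since $\Phi\le\max(1,x^{1/\sigma_H})$, we can choose $c_0$, depending on $A$, so that $s\le c_*n$ and $3kms\le n$ for large $n$. Let $F$ be the prescription from Proposition~\ref{prop:plant}. By~\eqref{eq:growth}, if $A$ is large enough,
\[
 \E[N\mid F]\ge c\,\Psi_n(s)\ge2x\ge2\,\E N .
\]
The union of $F$ and one copy of $H$ has at most $2kms+e_H\le3kms$ edges. Proposition~\ref{prop:conditional} and~\eqref{eq:growth} therefore give
\[
 \E[N^2\mid F]\le\E[N\mid F]\bigl(\E N+C\Psi_n(3kms)\bigr)\le C\,\E[N\mid F]^2 .
\]
By the Paley--Zygmund inequality, $\Pp(N\ge x\mid F)\ge c$. Since $\Phi\ge1$, we conclude that
\[
 \Pp(N\ge x)\ge c\,\e^{-Cs}\ge\e^{-c_2\Phi}.\qedhere
\]
\end{proof}

\end{document}
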